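\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\II}{\operatorname{II}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Equivariant constrained Willmore tori in the $4$-sphere]{The spectral genus of equivariant constrained Willmore tori in the $4$-sphere}
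\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a constrained Willmore torus in the $4$-sphere with a $1$-parameter group of M\"obius symmetries has spectral genus at most $1$, $2$ or $3$, according to its orbit type. For every orbit type the bound is attained by a torus in the $3$-sphere. We characterize the constrained Willmore tori among all equivariant tori in the $4$-sphere by a polynomial Killing field. The symmetry cannot be replaced by embeddedness: arbitrarily close to the Clifford torus there are embedded constrained Willmore tori of spectral genus at least $4$. This disproves the constrained Willmore Lawson conjecture of Heller and Pedit.
\end{abstract}
\maketitle

\section{Introduction}

A conformal immersion of a compact Riemann surface into $S^3$ or $S^4$ is constrained Willmore if the Willmore energy is stationary under all infinitesimally conformal variations, see \cite{BoPetP}. Willmore surfaces belong to this class, and so do surfaces of constant mean curvature (CMC) in $3$-dimensional space forms. Every conformally immersed torus in $S^4$ with trivial normal bundle has a spectral curve \cite{BLPP}, whose genus $g$ is called the spectral genus. Bohle \cite{B} proved that $g$ is finite for constrained Willmore tori, Euclidean minimal tori with planar ends aside. His theorem gives no bound on $g$.

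The most accessible examples are the equivariant tori, which are invariant under a circle action $(e^{imx},e^{inx})$ on $\C^2\subset S^4$. They include the Hopf tori of Pinkall \cite{P} and the Willmore tori in $S^3$ and minimal tori in $S^4$ of Ferus and Pedit \cite{FP}. Heller \cite{H} showed that equivariant constrained Willmore tori in $S^3$ have $g\le 3$ and classified them by their genus. Closed examples with $g\le2$ are constructed in \cite{KSS,H2,HN}. The closing conditions in genus $3$ are not treated in these papers, and we know of no equivariant torus for which $g=3$ had been proved. Heller and Pedit \cite[Conjecture 3]{HP} conjectured that every embedded constrained Willmore torus is equivariant. This would extend the bound $g\le3$ to all embedded constrained Willmore tori in $S^3$.

We extend Heller's theorem to $S^4$ and make it sharp for each orbit type. For coprime integers $m\ge n\ge0$ put
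\begin{equation}\label{G}
G=G(m,n)=\begin{cases}1&\text{if }(m,n)=(1,0),\\ 2&\text{if }(m,n)=(1,1),\\ 3&\text{otherwise.}\end{cases}
\end{equation}
Theorem \ref{main} states that \emph{the largest spectral genus of a constrained Willmore torus of type $(m,n)$ is exactly $G(m,n)$, both in $S^3$ and in $S^4$}. It also gives a necessary and sufficient condition for an equivariant torus in $S^4$ to be constrained Willmore. This condition treats isothermic tori and singular spectral curves like all others. Theorem \ref{embedded} provides \emph{embedded constrained Willmore tori in $S^3$ with $g\ge4$}, so the conjecture of Heller and Pedit is false.

The material is arranged as follows. The second section describes the orbit types and the Euler-Lagrange equation. There we also construct tori that bifurcate from a product of circles in two Fourier modes at once. The stability operator of product tori was studied in \cite{KL,HN}, and families with one mode were constructed by Heller and Ndiaye \cite{HN}, who related that mode to a double point of the spectral curve.

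In the third section we recall the spectral curve and bound the genus of the bifurcating tori from below. This uses the familiar opening of double points under a perturbation of the potential, compare \cite{BoPP}.

In the last section we reduce to an ordinary differential equation, as in \cite{H}, and prove the two theorems. Instead of comparing the Euler-Lagrange equation with the nonlinear Schr\"odinger hierarchy, we write down a Killing field in closed form. It is built from the resolvent of the generator of the circle action, and $G+1$ is the number of distinct eigenvalues of this generator. The closed $1$-form that we integrate is the one behind the B\"acklund transformations of \cite{BFLPP} and the associated family of \cite{B}. The use of a resolvent is modelled on Moser's treatment of perturbations of finite rank \cite{M}.

\section{Equivariant Constrained Willmore Tori in the $4$-Sphere}

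Let $T^2=\C/\Gamma$ with coordinate $z=x+iy$. For a $1$-form $\beta$ we put $*\beta(\partial_x)=\beta(\partial_y)$ and $*\beta(\partial_y)=-\beta(\partial_x)$. As in \cite{BFLPP}, a conformal immersion $f\colon T^2\to S^4=\H P^1$ is a quaternionic line subbundle $L$ of $V=T^2\times\H^2$. Scalars act from the right. Restricting them to $\C$ makes $V$ a complex bundle of rank $4$, and complex scalars will be written on either side.

Let $\pi\colon V\to V/L$ be the projection. The mean curvature sphere $S\in\Gamma(\End V)$ satisfies $S^2=-1$ and $SL=L$, and it induces a complex structure $J$ on $V/L$. The derivative $\delta=\pi d|_L$ of $f$ satisfies $*\delta=J\delta$.

\subsection{Orbit Types}

\begin{Def}
The immersion $f$ is \emph{equivariant} if there is a nontrivial $1$-parameter group of translations of $T^2$ which $f$ intertwines with a $1$-parameter group of M\"obius transformations.
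\end{Def}

Consider all pairs $(c,M)$, with $c\in T^2$ and $M$ an orientation preserving M\"obius transformation, such that $f(\cdot+c)=M\circ f$. They form a compact group, since a divergent sequence of M\"obius transformations subconverges to a constant away from one point. This group injects into $T^2$, since $f$ does not take values in a $2$-sphere. For equivariant $f$ it therefore contains a circle. After a M\"obius transformation and a linear change of $z$ we have
\begin{equation}\label{equi}
L_{z+x}=e^{x\xi}L_z\quad(x\in\R),\qquad \xi=\begin{pmatrix}il_1&0\\0&il_2\end{pmatrix},\qquad l_1=\tfrac{m+n}2,\quad l_2=\tfrac{m-n}2,
\end{equation}
with coprime $m\ge n\ge0$. We call $(m,n)$ the \emph{type} of $f$. The lattice has generators $\gamma_1\in\R$ and $\gamma_2$, and $e^{\gamma_1\xi}=\pm1$.

The action $\psi\mapsto e^{-x\xi}\psi(\cdot+x)$ on sections of $V$ preserves $L$ and commutes with $d$ and $S$. Its generator is $\Lie=\partial_x-\xi$. Objects fixed by this action are called \emph{invariant}.

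As an endomorphism of $\C^4$, the matrix $-\xi$ is diagonalizable with eigenvalues $\pm il_1,\pm il_2$. Exactly $G+1$ of them are distinct, with $G$ as in \eqref{G}. We denote these by $a_j$ and put
\[
E_j=\ker(a_j+\xi),\qquad R(a)=\prod_j(a-a_j)=a^{G+1}+O(a^{G-1}).
\]
The polynomial $R$ is real. The standard basis vectors $e_1,e_2$ of $\H^2$ belong to the eigenvalues $-il_1,-il_2$. If $L_z$ contained an eigenvector of $\xi$, then $f$ would be constant along $z+\R$. Hence
\begin{equation}\label{inj}
\pi\colon E_j\to (V/L)_z\ \text{ is injective for all $j$ and $z$.}
\end{equation}
This map is bijective if $a_j$ is a double eigenvalue.

\subsection{The Euler-Lagrange Equation}

The Hopf fields $A$ and $Q$ of $S$ satisfy $dS=2{*Q}-2{*A}$, $\operatorname{im}A\subset L\subset\ker Q$ and $*Q=QS$. Thus $\pi dS=2\pi{*Q}$ is a $1$-form with values in $\End(V/L)$, and
\begin{equation}\label{dS}
*(\pi dS)=(\pi dS)J=-J(\pi dS).
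\end{equation}
By \cite[Section 2.2]{B}, $f$ is constrained Willmore if and only if $2{*Q}+\eta$ is closed for some $1$-form $\eta$ with $\operatorname{im}\eta\subset L\subset\ker\eta$. Equivalently, there is a $1$-form $\tau$ with values in the quaternionic endomorphisms of $V$ such that
\begin{equation}\label{EL}
d\tau=0,\qquad \tau L=0,\qquad \pi\tau=\pi dS.
\end{equation}
If $f$ is equivariant, we may average over the circle and take $\tau$ invariant.

For $f\colon T^2\to S^3$ write the induced metric as $e^{2\omega}|dz|^2$ and the trace free second fundamental form as $\Re(\Phi\,dz^2)$. The conformal Hopf differential is $q=\frac12e^{-\omega}\Phi$. By \cite{BoPetP}, $f$ is constrained Willmore if and only if
\begin{equation}\label{EL3}
\mathcal E:=\Delta H+e^{-4\omega}\big(2H|\Phi|^2-\Re(\bar\lambda\Phi)\big)=0
\end{equation}
for some $\lambda\in\C$. Here $H$ is the mean curvature and $\Delta$ the Laplace-Beltrami operator.

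\subsection{Bifurcation from Product Tori}

For a function $u$ of $t=(t_1,t_2)$ with values in $(0,\pi/2)$ consider
\[
f_u=(e^{it_1}\cos u,\ e^{it_2}\sin u)\in S^3\subset\C^2 .
\]
We fix a finitely generated group $\Lambda\subset\Q^2$ and assume that $u$ is a Fourier series in $\cos(k\cdot t)$, $k\in\Lambda$. Then $f_u$ is an immersed torus. It is embedded if $\Lambda\subset\Z^2$, and it is equivariant of type $(m,n)$ if $\Lambda\subset\Q\,(n,-m)$.

Let $\theta$ be the mean value of $u$, and put $r=\cos\theta$, $s=\sin\theta$. We normalize the holomorphic form $dz$ of $f_u$ by requiring $\Re dz$ to be cohomologous to $r\,dt_1$. Then $\mathcal E$ is a function of $(u,\lambda)$. It commutes with translations of $t$ and with $t\mapsto-t$.

For constant $u=\theta$ we have $z=rt_1+ist_2$, $\omega=0$ and
\[
\Phi=\kappa:=\frac1{2rs},\qquad H=\kappa(s^2-r^2),\qquad \kappa^2=H^2+1 .
\]
This product torus solves \eqref{EL3} with $\lambda=2H\kappa+i\alpha$ for every $\alpha\in\R$. For $k\ne0$ define $K=K(k)>0$ and the angle $\vartheta$ by
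\[
k_1/r+ik_2/s=\sqrt K\,e^{i\vartheta}.
\]

\begin{Lem}\label{lin}
At the product torus, the derivatives of $\mathcal E$ and $q$ in the direction $v=\cos(k\cdot t)$, $k\neq 0$, are $\mathfrak s(k)v$ and $c(k)v$, where
\begin{align}
\mathfrak s(k)&=\big(2\kappa^2-\tfrac K2\big)\big(2\kappa^2-K+2H\kappa\cos2\vartheta+\alpha\sin2\vartheta\big),\label{symbol}\\
c(k)&=\tfrac12\big(2\kappa^2-\tfrac K2\big)e^{-2i\vartheta}+\tfrac\kappa2\,(H-\kappa\cos2\vartheta).\label{c}
\end{align}
\end{Lem}

\begin{proof}
A dot denotes the derivative in the direction $v$. The variation is normal, so
\[
\dot H=\tfrac12(\Delta+|\II|^2+2)v=(2\kappa^2-\tfrac K2)v .
\]
By translation invariance all variations contain only the frequencies $\pm k$. On such functions $\partial_z=e^{-2i\vartheta}\partial_{\bar z}$. The Codazzi equation $\Phi_{\bar z}=e^{2\omega}H_z$ thus gives $\dot\Phi=e^{-2i\vartheta}\dot H$. The variation of the metric is $-2v\II$, that is,
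\[
-2Hv\,|dz|^2-2\kappa v\Re(dz^2)=2(\dot\omega+\Re\dot z_z)|dz|^2+2\Re(\dot z_{\bar z}\,d\bar z^2).
\]
Hence $\dot z_{\bar z}=-\kappa v$ and $\dot\omega=(\kappa\cos2\vartheta-H)v$. It remains to substitute into
\[
\dot{\mathcal E}=(2\kappa^2-K)\dot H+4H\kappa\Re\dot\Phi-\Re(\bar\lambda\dot\Phi),\qquad \dot q=\tfrac12(\dot\Phi-\kappa\dot\omega).\qedhere
\]
\end{proof}

The two parameters $\theta$ and $\alpha$ allow us to excite two modes at once. The next proof is a standard Lyapunov-Schmidt reduction with symmetry, compare \cite{GSS}.

\begin{Pro}\label{bif}
Let $N\in\{1,2\}$ and $k^1,\dots,k^N\in\Lambda\setminus\{0\}$, where for $N=2$ neither vector is an integer multiple of the other. Assume that at $(\theta_0,\alpha_0)$
\begin{itemize}
\item the zeros of $\mathfrak s$ in $\Lambda\setminus\{0\}$ are exactly the $\pm k^j$, and
\item the map $(\theta,\alpha)\mapsto(\mathfrak s(k^j))_{j\le N}$ is a submersion.
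\end{itemize}
Then there is a smooth family of constrained Willmore tori $f_\eps=f_{u_\eps}$ with
\[
u_\eps=\theta(\eps)+\eps\sum_j\cos(k^j\cdot t)+O(\eps^2),\qquad\theta(0)=\theta_0 .
\]
Their conformal Hopf differentials are, with a constant $c_0$,
\begin{equation}\label{qeps}
q_\eps=\frac\kappa2+\eps\Big(c_0+\sum_jc(k^j)\cos(k^j\cdot t)\Big)+O(\eps^2).
\end{equation}
\end{Pro}

\begin{proof}
Write $u=\theta+\sum\eps_j\cos(k^j\cdot t)+v$, where $v$ is orthogonal to the constants and to the $\cos(k^j\cdot t)$. Write $\lambda=2H\kappa+\mu+i\alpha$ with $\mu\in\R$, where $H$ and $\kappa$ are evaluated at $\theta$. For large $l$, $\mathcal E$ is a smooth map from the Sobolev space $W^{l+4,2}$ to $W^{l,2}$ of cosine series with frequencies in $\Lambda$.

At the product torus $\partial\mathcal E/\partial\mu=-\kappa$, and $\mathfrak s(k)$ grows like $K^2/2$. So the derivative with respect to $(v,\mu)$ is an isomorphism onto the orthogonal complement of the $\cos(k^j\cdot t)$. We solve this part of $\mathcal E=0$ for $(v,\mu)$ as a function of $(\eps_1,\dots,\eps_N,\theta,\alpha)$. The linearization is diagonal for all $(\theta,\alpha)$, so $(v,\mu)$ is of second order in the $\eps_j$. What remains are the equations $b_j=0$, where $b_j$ is the coefficient of $\cos(k^j\cdot t)$ in $\mathcal E$.

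We claim that $b_j=0$ whenever $\eps_j=0$. This is clear for $N=1$. Let $N=2$ and $\eps_1=0$. The series with frequencies in $\Z k^2$ are the fixed points of a group of translations, so $\mathcal E$ preserves them. By uniqueness $v$ is such a series, and $b_1=0$ because $k^1\notin\Z k^2$. The same argument applies to $b_2$.

Thus $b_j=\eps_j\tilde b_j$ with smooth $\tilde b_j$, and $\tilde b_j=\mathfrak s(k^j)$ when all $\eps_i$ vanish. We set all $\eps_j=\eps$ and solve $\tilde b_j=0$ for $(\theta,\alpha)$ by the implicit function theorem. The solutions are smooth by elliptic regularity, and \eqref{qeps} follows from Lemma \ref{lin}.
\end{proof}

\section{Spectral Curves of Conformally Immersed Tori}

A section $\pi\chi$ of $V/L$ is \emph{holomorphic} if
\begin{equation}\label{holo}
*\pi d\chi=J\pi d\chi .
\end{equation}
This does not depend on the lift $\chi$. A holomorphic section has a unique lift $\psi$ with $\pi d\psi=0$, its \emph{prolongation}. For $h\in\Hom(\Gamma,\C_*)$ let $H^0_h$ be the finite dimensional complex vector space of holomorphic sections over $\C$ with $\varphi(z+\gamma)=\varphi(z)h_\gamma$ for all $\gamma\in\Gamma$.

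\begin{The}[\cite{BLPP,BoPP}]\label{spec}
Assume that $V/L$ has degree zero, which means that the normal bundle of $f$ is trivial. Then $\Spec=\{h\mid H^0_h\ne0\}$ is an analytic curve in $\Hom(\Gamma,\C_*)$, and $\dim H^0_h=1$ away from a discrete subset of $\Spec$.
\end{The}

The normalization of $\Spec$ is the \emph{spectral curve}, and its genus $g$ is the \emph{spectral genus} of $f$.

For $f\colon T^2\to S^3$, the holomorphic sections are the solutions of the Dirac equation
\begin{equation}\label{dirac}
Dw=\begin{pmatrix}\partial_{\bar z}&-\bar q\\ q&\partial_z\end{pmatrix}\begin{pmatrix}w_1\\w_2\end{pmatrix}=0,
\end{equation}
in a frame which is periodic up to sign. Indeed, project stereographically to $\Im\H$, which preserves $q$ up to sign. With the conformal factor $\omega$ of the projected surface, write $f_x=e^\omega b\jj b^{-1}$ and $f_y=e^\omega b\kk b^{-1}$, $|b|=1$. The structure equations say that $w=e^{-\omega/2}b^{-1}$ satisfies $\partial_{\bar z}w=i\bar q\jj w$. The section $\pi e_1$ is holomorphic, and it has the coordinate $w$ in the frame $\varphi_0=(\pi e_1)w^{-1}$, for which $J\varphi_0=\varphi_0i$. So this equation for $w$ describes all holomorphic sections $\varphi_0w$. Writing $w=w_1+\jj\, iw_2$ gives \eqref{dirac}.

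\subsection{Opening Double Points}

\begin{Pro}\label{handles}
Let $f_\eps$ be the family of Proposition \ref{bif}, and let $N'$ be the number of indices $j$ with $K(k^j)>4\kappa^2$ and $c(k^j)\ne0$. Then $f_\eps$ has spectral genus $g\ge2N'$ for small $\eps\ne0$.
\end{Pro}

\begin{proof}
\emph{The product torus.} Put $q_0=\kappa/2$ and $\phi_\nu(z)=\nu z-q_0^2\bar z/\nu$ for $\nu\in\C_*$. For $\eps=0$ the functions
\[
w^\nu=(1,-q_0/\nu)\,e^{\phi_\nu},\qquad \check w^\nu=(1,q_0/\nu)\,e^{-\phi_\nu}
\]
solve \eqref{dirac} and the transposed equation, respectively. By Fourier expansion they span all solutions with a given multiplier.

We have $\Re\phi_\nu=\Re((\nu-q_0^2/\bar\nu)z)$. So $\nu\ne\nu'$ can have the same multiplier only if $|\nu|=|\nu'|=q_0$ or $\nu'=-q_0^2/\bar\nu$. In both cases $\phi_\nu-\phi_{\nu'}$ must take values in $2\pi i\Z$ on $\Gamma$. In the first case this has finitely many solutions. In the second case
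\[
\phi_\nu-\phi_{\nu'}=2i\Im\big((\nu+q_0^2/\bar\nu)z\big).
\]
Hence the $\nu$ that share their multiplier with another point form a discrete set $\mathcal D\subset\C_*$. Moreover, for each $k\in\Lambda$ with $K(k)>16q_0^2=4\kappa^2$ there is exactly one $\nu$ with $|\nu|>q_0$ and $\phi_\nu-\phi_{\nu'}=ik\cdot t$, where $\nu'=-q_0^2/\bar\nu$. The $2N'$ frequencies $\pm k^j$ in question thus give $2N'$ distinct multipliers. At each of them the kernel is spanned by $w^\nu$ and $w^{\nu'}$, with $|\nu|>|\nu'|$.

\emph{Local equations.} Identify the tori $\C/\Gamma_\eps$ with $\C/\Gamma_0$ by real linear maps. This changes only the constant coefficients of the derivatives in $D$. Near a given multiplier, conjugate $D$ by $e^{\zeta_1z+\zeta_2\bar z}$. We obtain Fredholm operators of index zero, holomorphic in $\zeta$ and smooth in $\eps$. Locally $\Spec$ is given by $\det M(\zeta,\eps)=0$, where $M$ is the Lyapunov-Schmidt reduction of these operators to the kernel and cokernel at $(0,0)$. The linear part of $M$ is obtained by applying the first variation of the operator to the $w$'s, pairing with the $\check w$'s, and averaging over the torus.

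The variation of $\zeta$ contributes the diagonal entries $\ell_\nu=\zeta_2-q_0^2\zeta_1/\nu^2$. For $\nu\notin\mathcal D$ the matrix $M$ has size one and $\ell_\nu\ne0$. So there $\Spec$ is a smooth curve which moves smoothly with $\eps$.

At one of our $2N'$ double points, $\ell_\nu$ and $\ell_{\nu'}$ are linearly independent. Terms with constant coefficients contribute only to the diagonal of $M$. By \eqref{qeps}, the off-diagonal entries are $\eps m_{12}$ and $\eps m_{21}$ to first order, where with $c=c(k^j)$
\[
m_{12}=\frac{q_0}2\Big(\frac{\bar c}{\nu'}+\frac c{\nu}\Big),\qquad m_{21}=\frac{q_0}2\Big(\frac{\bar c}{\nu}+\frac c{\nu'}\Big).
\]
Both are nonzero because $c\ne0$ and $|\nu|\ne|\nu'|$. Now
\[
\det M=(\ell_\nu+\eps m_{11})(\ell_{\nu'}+\eps m_{22})-\eps^2m_{12}m_{21}+O\big((|\zeta|+|\eps|)^3\big)
\]
has a nondegenerate critical point $\zeta=O(\eps)$ with critical value $-\eps^2m_{12}m_{21}+O(\eps^3)\ne0$. By the Morse lemma with parameters, its zero set in a fixed small ball is a smooth annulus joining the two branches.

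\emph{The genus.} Choose a compact connected domain in $\C_*\setminus\mathcal D$ whose boundary includes small circles around the $4N'$ points $\nu,\nu'$. It embeds in the smooth part of $\Spec$ and persists for small $\eps$. Attaching the $2N'$ annuli to it gives a smooth subsurface of $\Spec$ of genus $2N'$.
\end{proof}

\section{The Spectral Genus in the Equivariant Case}

\subsection{The Spectral Parameter}

Let $f\colon T^2\to S^4$ be equivariant as in \eqref{equi}. Choose an invariant frame $\varphi_0$ of $V/L$ over $\C$ with $J\varphi_0=\varphi_0i$. Its translates by $\Gamma$ differ from it by complex functions of $y$ alone. Hence $V/L$ has degree zero and the spectral curve is defined.

A section $\varphi_0w$ is holomorphic if and only if $w_x+iw_y+(b_1+b_2\jj)w=0$, for certain complex functions $b_1,b_2$ of $y$. Multiplying $\varphi_0$ by a complex function of $y$, we achieve $b_1=0$. For $a\in\C$ let $W_a$ be the space of holomorphic sections $\varphi$ over $\C$ with $\Lie\varphi=a\varphi$. Its elements are the sections $\varphi_0w(y)e^{ax}$ with
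\begin{equation}\label{ZS}
w'=(aJ+U)w .
\end{equation}
Here $J$ and $U$ are the left multiplications by $i$ and $ib_2\jj$ on $\H\cong\C^2$. Evaluation at any point identifies $W_a$ with the fibre of $V/L$. For tori in $S^3$, \eqref{ZS} is the equation used in \cite{H}.

\subsection{Polynomial Killing Fields}

\begin{Def}
A \emph{polynomial Killing field} is a polynomial $X(a)$ such that $X(a)W_a\subset W_a$ for all $a$, and whose coefficients are invariant sections of $\End_\C(V/L)$ over $T^2$. It is \emph{real} if its coefficients are quaternionic linear.
\end{Def}

The condition on $X$ reads $X'=[aJ+U,X]$. In particular, $\tr X$ and $\det X$ are polynomials with constant coefficients. The coefficients of a real trace free $X$ are left multiplications by imaginary quaternions.

\begin{Lem}\label{killing}
Suppose that $f$ has a nonzero trace free polynomial Killing field, and let $p+1$ be the least degree of such a field. Then there is a unique trace free Killing field $X=Ja^{p+1}+\dots$, and it is real. The polynomial $P=\det X$ is positive on $\R$, and $g$ is the genus of the normalization of $\eta^2=-P(a)$. In particular $g\le p$.
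\end{Lem}

The number $p$ is the \emph{arithmetic spectral genus} of \cite{H}.

\begin{proof}
Let $X$ have least degree. If $X(a_0)$ vanished at one point of $T^2$, it would vanish everywhere, and we could divide $X$ by $a-a_0$. So $X$ has no zeros. Its leading coefficient commutes with $J$ and has constant determinant, so we can normalize it to $J$. Then $X$ is unique by minimality. Conjugating its coefficients by right multiplication with $\jj$ gives another such field, so $X$ is real. For real $a$ we get $P(a)=|X(a)|^2>0$.

We have $p\ge0$. Otherwise $U=0$, and $V/L$ is a sum of two complex holomorphic line bundles of degree zero. This is impossible, because $\pi(\H^2)$ is a complex $4$-dimensional space of holomorphic sections.

Translation by $\gamma_2$ acts on $W_a$ and commutes with $X(a)$. For $\eta^2=-P(a)\ne0$, the $\eta$-eigenline of $X(a)$ in $W_a$ therefore has a multiplier $h(a,\eta)\in\Spec$, with $h_{\gamma_1}=\pm e^{a\gamma_1}$. The map $h$ is holomorphic and has countable fibres. Two points with the same image give $\dim H^0_h\ge2$, so by Theorem \ref{spec} the map is injective off a countable set. It therefore lifts to an open embedding into the spectral curve.

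Conversely, every $H^0_h\neq0$ is invariant under $\Lie$, so $H_h^0\cap W_a\ne0$ for some $a$. This intersection contains an eigenvector of $X(a)$. Thus the map $h$ omits only finitely many points of $\Spec$. The two curves agree up to discrete sets and have the same genus.
\end{proof}

\subsection{Equivariant Constrained Willmore Tori}

The following theorem combines Propositions \ref{bound}, \ref{criterion} and \ref{sharp} below.

\begin{The}\label{main}
Let $m\ge n\ge0$ be coprime, and let $G=G(m,n)$ be given by \eqref{G}.
\begin{enumerate}
\item Every equivariant constrained Willmore torus of type $(m,n)$ in $S^4$ satisfies $g\le p\le G$.
\item An equivariant torus of type $(m,n)$ in $S^4$ is constrained Willmore if and only if it has a real trace free polynomial Killing field
\[
Y=Ja^{G+1}+\dots\qquad\text{with}\qquad\det Y=a^{2G+2}+O(a^{2G})
\]
such that
\begin{itemize}
\item if $G=2$, then $\pi e_1$ is an eigenvector of $Y(-il_1)$;
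\item if $G=3$, then $\pi e_j$ is an eigenvector of $Y(-il_j)$ for $j=1,2$, and the eigenvalues $\eta_j$ satisfy $l_2\Im\eta_1=l_1\Im\eta_2$.
\end{itemize}
\item There is an equivariant constrained Willmore torus of type $(m,n)$ in $S^3$ with $g=G$.
\end{enumerate}
\end{The}

The first two parts rest on one computation. Let $\tau$ be an invariant $1$-form on $T^2$ with values in $\End V$ and $\tau L=0$. Write $d\tau=F\,dx\wedge dy$. Regard $\Theta=\tau(\partial_x)$ as a homomorphism $V/L\to V$, with components $\Theta_j\colon V/L\to E_j$. Define
\begin{equation}\label{Z}
Z(a)=J-\pi(a+\xi)^{-1}\Theta=J-\sum_j\frac{\pi\Theta_j}{a-a_j}.
\end{equation}

\begin{Lem}\label{key}
Let $R(a)\ne0$, and let $\psi$ be the prolongation of $\varphi\in W_a$. Then $\chi=S\psi-(a+\xi)^{-1}\Theta\psi$ is a lift of $Z(a)\varphi$ with $\Lie\chi=a\chi$ and
\begin{equation}\label{dchi}
\pi d\chi=\pi(dS-\tau)\psi+\pi(a+\xi)^{-1}F\psi\,dy .
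\end{equation}
\end{Lem}

\begin{proof}
Prolongations are unique, so $\Lie\psi=a\psi$ and hence $\Lie\chi=a\chi$. The $1$-form $\beta=\tau\psi$ satisfies $\partial_x\beta=(a+\xi)\beta$ by invariance. Since $d\psi$ takes values in $L$, it also satisfies $d\beta=F\psi\,dx\wedge dy$. Therefore
\[
d(\Theta\psi)=d\big(\beta(\partial_x)\big)=(a+\xi)\beta-F\psi\,dy .
\]
Together with $\pi d(S\psi)=\pi(dS)\psi$ this gives \eqref{dchi}.
\end{proof}

\begin{Pro}\label{bound}
If $f$ is constrained Willmore, then $g\le p\le G$.
\end{Pro}

\begin{proof}
Take an invariant solution $\tau$ of \eqref{EL}. The right hand side of \eqref{dchi} vanishes, so $Z(a)$ preserves $W_a$. Hence $RZ$ is a real polynomial Killing field of degree $G+1$ with leading coefficient $J$. Apply Lemma \ref{killing} to its trace free part.
\end{proof}

\begin{Pro}\label{criterion}
Part (2) of Theorem \ref{main} holds.
\end{Pro}

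\begin{proof}
We use an elementary fact. For a scalar $u$ and a trace free $2\times2$ matrix $Y$, the image of $u+Y$ lies in a given line if and only if this line is an eigenline of $Y$ with eigenvalue $u$.

Let $f$ be constrained Willmore. Write the field of the previous proof as $RZ=u+Y$, with $u$ a real polynomial and $Y$ trace free. Its coefficient of $a^G$ is $-\pi\Theta=-\pi dS(\partial_x)$, which anticommutes with $J$ by \eqref{dS}. Hence $\deg u\le G-1$, and $\det Y=-\frac12\tr Y^2$ has no term $a^{2G+1}$. By \eqref{Z} the image of $(RZ)(a_j)$ lies in $\pi E_j$. So whenever $-il_j$ is a simple eigenvalue of $-\xi$, the section $\pi e_j$ is an eigenvector of $Y(-il_j)$ with eigenvalue $\eta_j=u(-il_j)$. For $G=3$ we have $\deg u\le2$, so $\Im\eta_j=-u'(0)\,l_j$.

Conversely, let $Y$ be given. The eigenvalues $\eta_j$ are constant, as $\pi e_j\in W_{-il_j}$. There is a real polynomial $u$ with $\deg u\le G-1$ and $u(-il_j)=\eta_j$ whenever $-il_j$ is simple. For $G=1$ take $u=0$. For $G=2$ this is one complex condition on two real coefficients. For $G=3$ we use $l_1^2\ne l_2^2$ to match the real parts, and the hypothesis to match the imaginary parts.

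Put $Z=(u+Y)/R$. Its residue at $a_j$ has image in $\pi E_j$. For simple $a_j$ this follows from the choice of $u$ and reality, and for double $a_j$ it is no condition. By \eqref{inj}, $Z$ has the form \eqref{Z} for a unique $\Theta\colon V/L\to V$. By uniqueness, $\Theta$ is invariant and quaternionic linear. Moreover $-\pi\Theta$ is the coefficient of $a^G$ in $Y$. The condition on $\det Y$ says that this imaginary quaternion is orthogonal to $J$, so $\pi\Theta$ anticommutes with $J$.

Define $\tau=\Theta\pi\,dx+\Theta J\pi\,dy$. We verify \eqref{EL}. Clearly $\tau L=0$. Differentiating this gives $(d\tau)|_L=\tau\wedge\delta$, which is zero because $*\tau=\tau J$ on $V/L$ and $*\delta=J\delta$. So $F$ factors through $V/L$, and so does $\rho=\pi(dS-\tau)$. For every $\varphi\in W_a$ the section $Z(a)\varphi$ is holomorphic. By \eqref{holo} and \eqref{dchi} this means
\[
\pi(a+\xi)^{-1}F=J\rho(\partial_x)-\rho(\partial_y)\qquad\text{whenever }R(a)\ne0 .
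\]
Letting $a\to\infty$ shows that the right hand side is zero. Taking residues and using \eqref{inj} then gives $F=0$. Finally, \eqref{dS} and the properties of $\tau$ show that $*\rho=\rho J$ and that $\rho(\partial_x)$ anticommutes with $J$. Thus
\[
J\rho(\partial_x)=\rho(\partial_y)=\rho(\partial_x)J=-J\rho(\partial_x),
\]
and $\rho=0$.
\end{proof}

To show that genus $3$ occurs we use one part of Heller's classification \cite[Section 4.4]{H}. An equivariant torus in $S^3$ with $p=2$ is either isothermic or lies in the associated family of a Hopf cylinder. In both cases $\mu q$ has constant imaginary part for some $\mu\in S^1$. Thus
\begin{equation}\label{line}
p=2\quad\Longrightarrow\quad q\text{ takes values in a real affine line of }\C .
\end{equation}

\begin{Pro}\label{sharp}
For every type $(m,n)$ there is an equivariant constrained Willmore torus in $S^3$ with $g=G(m,n)$.
\end{Pro}

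\begin{proof}
For type $(1,0)$ take a Delaunay torus, which has $g=1$, see \cite{KSS,H}.

In the other cases we apply Proposition \ref{bif} with $\Lambda\subset\Q\,(n,-m)$. On this line $\sin2\vartheta$ and $\cos2\vartheta$ do not depend on $k$, and $\sin2\vartheta\ne0$. So each of the two factors in \eqref{symbol} vanishes for at most one pair $\pm k$. By the choice of $\alpha$ we can make the second factor vanish at any given $k$. By \eqref{c}, $c(k)$ is not real unless $K=4\kappa^2$.

For type $(1,1)$ take any $\theta_0$, and put $k^1=(2,-2)$ and $\Lambda=\Z k^1$. Then $K\ge16\kappa^2$ on $\Lambda\setminus\{0\}$, so the first factor has no zeros there. Choose $\alpha_0$ with $\mathfrak s(k^1)=0$. Since $\partial_\alpha\mathfrak s(k^1)\ne0$, Proposition \ref{bif} applies. Propositions \ref{handles} and \ref{bound} give $g=2$.

Now let $m>n\ge1$. Fix a rational number $\sigma$ with $1/m<\sigma<1/n$, and put
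\[
k^1=\sigma(n,-m),\qquad k^2=\tfrac32k^1,\qquad\Lambda=\tfrac12\Z k^1 .
\]
The first factor of $\mathfrak s(k^1)$ equals $2\kappa^2\big(1-\sigma^2(n^2s^2+m^2r^2)\big)$. It has a simple zero $\theta_0\in(0,\pi/2)$. Choose $\alpha_0$ such that the second factor vanishes at $k^2$. At $(\theta_0,\alpha_0)$ the zeros of $\mathfrak s$ in $\Lambda\setminus\{0\}$ are then $\pm k^1$ and $\pm k^2$, and
\[
\partial_\theta\mathfrak s(k^1)\ne0,\qquad\partial_\alpha\mathfrak s(k^1)=0,\qquad\partial_\alpha\mathfrak s(k^2)\ne0 .
\]
Proposition \ref{bif} yields constrained Willmore tori $f_\eps$ of type $(m,n)$. Since $K(k^2)=9\kappa^2$, Propositions \ref{handles} and \ref{bound} give $2\le g\le p\le3$ for small $\eps\ne0$.

Suppose that $g=2$ and $p=3$. Then $P$ has degree $8$ and six roots of odd order, so it has exactly one multiple root. This root is real because $P$ is real, contradicting Lemma \ref{killing}. So $g=2$ forces $p=2$.

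It remains to exclude $p=2$. For $k^1$ we have $K=4\kappa^2$ and $\cos^2\vartheta=\sigma^2n^2s^2$, so \eqref{c} gives
\[
c(k^1)=\kappa^2s^2(1-\sigma^2n^2)>0 .
\]
Since $c(k^2)$ is not real, the values of $c(k^1)\cos(k^1\cdot t)+c(k^2)\cos(k^2\cdot t)$ do not lie on a line. By \eqref{qeps} the same holds for $q_\eps$ when $\eps\neq0$ is small. Hence $p\ne2$ by \eqref{line}, and $g=3$.
\end{proof}

\subsection{Embedded Constrained Willmore Tori}

With two linearly independent modes, the same construction leaves the equivariant class.

\begin{The}\label{embedded}
There is a smooth family of embedded constrained Willmore tori $f_\eps$ in $S^3$ such that $f_0$ is the Clifford torus and $f_\eps$ has spectral genus $g\ge4$ for all small $\eps\ne0$. These tori are not equivariant, and their Willmore energies tend to $2\pi^2$.
\end{The}

\begin{proof}
Let $k^1=(1,3)$, $k^2=(3,1)$ and $\Lambda=\Z k^1+\Z k^2\subset\Z^2$. Take $\theta_0=\pi/4$ and $\alpha_0=30$. Then $\kappa=1$, $H=0$ and $K=2|k|^2$, so
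\[
\mathfrak s(k)=\frac{2\,(2-|k|^2)}{|k|^2}\,\big(30k_1k_2-|k|^2(|k|^2-1)\big).
\]
For $k=ak^1+bk^2$ we have $k_1+k_2=4(a+b)$ and $k_1-k_2=2(b-a)$. Hence $\Lambda$ contains no vector with $|k|^2\in\{1,2\}$. A zero of $\mathfrak s$ in $\Lambda\setminus\{0\}$ therefore satisfies
\[
0<|k|^2(|k|^2-1)=30k_1k_2\le15|k|^2 ,
\]
so $k_1k_2>0$ and $|k|^2\le16$. Up to sign and order this leaves $(1,1)$, $(1,2)$, $(2,2)$, $(1,3)$ and $(2,3)$. Only $(1,3)$ solves the equation. Thus the zeros are exactly $\pm k^1$ and $\pm k^2$.

For general $\theta$ we have $2\kappa^2+2H\kappa\cos2\vartheta=r^{-2}\cos^2\vartheta+s^{-2}\sin^2\vartheta$. So for $k_1k_2\neq0$ the second factor of \eqref{symbol} equals $(\alpha-\alpha_k(\theta))\sin2\vartheta$, where
\[
\alpha_k(\theta)=\frac{rs}{2k_1k_2}\Big(\frac{k_1^4-k_1^2}{r^4}+\frac{2k_1^2k_2^2}{r^2s^2}+\frac{k_2^4-k_2^2}{s^4}\Big).
\]
The difference $\alpha_{k^1}-\alpha_{k^2}=12rs\,(s^{-4}-r^{-4})$ has a simple zero at $\theta=\pi/4$. This is the submersion condition of Proposition \ref{bif}.

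The resulting tori $f_\eps$ are embedded because $\Lambda\subset\Z^2$. For both modes $K=20>4\kappa^2$ and $\Im c(k^j)\ne0$, so $g\ge4$ by Proposition \ref{handles}. By Theorem \ref{main} they are not equivariant.
\end{proof}

\begin{Rem}
The tori of genus $3$ in Proposition \ref{sharp} lie near multiple covers of product tori. We do not decide whether an equivariant constrained Willmore torus of genus $3$ can be embedded, nor whether embedded constrained Willmore tori can have arbitrarily large spectral genus. The tori of Theorem \ref{embedded} are not claimed to minimize, so the conjectures of \cite{HP} on minimizers are not affected.
\end{Rem}

\end{document}
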